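\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\riso}{\xrightarrow{\,\sim\,}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Frobenius divided modules]{An elementary proof of Berthelot's theorem\\
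on Frobenius divided modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth scheme over a base on which $p$ is nilpotent, and suppose that
liftings of Frobenius are given. Using arithmetic $\sD$-modules, Berthelot proved that
modules over the sheaf of differential operators on $X$ are equivalent to Frobenius
divided $\sO_X$-modules. We prove this theorem, in the same generality, from the Leibniz
rule and the existence of dual bases. The main step is an induction on the order of an
operator, in which the commutator with that operator is viewed as a derivation. The
version for adic formal schemes follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

On a smooth scheme $X$ over a perfect field of characteristic $p$, a theorem of Katz
\cite[Th.~1.3]{Gi} identifies the vector bundles carrying an action of the sheaf $\sD_X$
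of all differential operators with the vector bundles equipped with an infinite sequence
of Frobenius descents. Berthelot \cite{Be} extended this to infinitesimal deformations,
and from there to formal schemes, where the result contains a construction of Matzat
\cite{Ma} and was applied by dos Santos \cite{DS}. His proof goes through the rings
$\sD^{(m)}_X$ of finite level, their divided power stratifications, and the Frobenius
descent theorem of \cite{Be2}. This note gives a short proof which needs none of them.

The data are a scheme $S$, an ideal $\fa\subset\sO_S$ with $p\in\fa$ and $\fa^r=0$, a
smooth $S$-scheme $X$, and a tower $X\to X^{(1)}\to X^{(2)}\to\cdots$ of liftings $F$ of
the relative Frobenius morphisms modulo $\fa$. Berthelot's theorem \cite[Th.~2.4]{Be},
which is Theorem \ref{Main} below, says that $\sD_X$-modules are equivalent to sequences
of $\sO_{X^{(n)}}$-modules $\sE_n$ with isomorphisms $F^*\sE_{n+1}\riso\sE_n$. The base
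need not be noetherian, and the modules need not be quasi-coherent.

The first step of our proof is the equality
\[ \sD_X=\bigcup_n\sEnd_{\sO_{X^{(n)}}}(\sO_X) \]
(Theorem \ref{Union}). What has to be seen is that a differential operator commutes with
$\sO_{X^{(n)}}$ for large $n$. Suppose that all operators of order $\leq N$ commute with
$\sO_{X^{(m)}}$, and let $P$ have order $\leq N+1$. Then $a\mapsto Pa-aP$ is an ordinary
derivation of $\sO_{X^{(m)}}$. Each application of $F$ makes a derivation divisible by
one more power of $\fa$, so $P$ commutes with $\sO_{X^{(m+r)}}$. The second step is
linear algebra: the coordinate forms of a basis of $\sO_X$ over $\sO_{X^{(n)}}$ are now
differential operators, and they decompose any $\sD_X$-module (Lemma \ref{Basis}).

In characteristic $p$ this two-step plan is classical. The equality above is found in
the work of Chase \cite{Ch} and Smith \cite{Sm}, and the second step is the usual Morita
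argument; see \cite{Ha}, \cite[Prop.~2.1]{ABL} and \cite[Th.~4.6]{LZ}. The closest
earlier work is that of Bitoun and Quinlan-Gallego \cite[\S2.2]{BQ}. Over an artinian
local ring with a bijective lifting of Frobenius, they prove the same equality for
algebras of finite type, and the Morita equivalence at each finite level for smooth
algebras. To obtain the equality, they present the algebra as a quotient of a polynomial
ring, lift Frobenius to that ring, and compare two filtrations of the diagonal ideal by
means of the flatness of the quotients by its powers. Berthelot himself indicates in
\cite[1.11~(ii), 2.2]{Be} a route without divided powers, which still uses his estimates
on the diagonal ideal, stratifications and fppf descent. Our contribution is the
induction just described. It replaces these comparisons of ideals by a few lines valid
over any base, so that the classical plan yields the whole of Berthelot's theorem. The
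results of \cite{Be} and \cite{BQ} are not used in the proofs.

\medskip
\noindent\textbf{Conventions.} ---\ a) The prime $p$ is fixed, and rings of operators
act on the left.

b) For a sheaf $\sE$, the notation $e\in\sE$ refers to a local section. For an operator
$P$ and a function $a$, we write $Pa$ for the composition of $P$ with multiplication by
$a$, and $P(a)$ for the value of $P$ on $a$.

\section{Differential operators and Frobenius liftings}

In this section we identify the differential operators with the endomorphisms of $\sO_X$
that are linear over some stage of the Frobenius tower.

\subsection{}\label{Setup}
Fix a scheme $S$, a quasi-coherent ideal $\fa\subset\sO_S$ containing $p$, and an
integer $r\geq1$ with $\fa^r=0$. Let $\sigma:S\to S$ be an endomorphism which reduces
modulo $\fa$ to the absolute Frobenius. Let $X$ be a smooth $S$-scheme, $X^{(n)}$ its
base change by $\sigma^n$, and $F:X\to X^{(1)}$ an $S$-morphism which reduces modulo
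$\fa$ to the relative Frobenius. Its base changes $X^{(n)}\to X^{(n+1)}$ are also called
$F$.

These morphisms are homeomorphisms. We may therefore regard
\[ \sA_n:=\sO_{X^{(n)}},\qquad \sA:=\sA_0=\sO_X \]
as sheaves of $\sO_S$-algebras on the one space $X$, and $F^*$ as the functor
$\sA_n\otimes_{\sA_{n+1}}-$. Two facts about them will be used.

\smallskip
(a) \emph{The $\sA_{n+1}$-module $\sA_n$ is locally free of finite positive rank.}
Modulo $\fa$, it is standard that the monomials $t^k$, $0\leq k_i<p$, in local
coordinates $t_1,\dots,t_d$ form a basis (see \cite[Prop.~3.2]{Il}). The map
$\sA_{n+1}^{\oplus p^d}\to\sA_n$ which they define is thus bijective modulo $\fa$. Both
sides being flat over $\sO_S$, it is bijective on each graded piece of the finite
$\fa$-adic filtration, hence bijective.

\smallskip
(b) \emph{In $\sA_n/\fa\sA_n$, the image of $\sA_{n+1}$ is the $\sO_S$-submodule
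generated by the $p$-th powers.} This is the definition of the relative Frobenius.

\smallskip
By (a), we have a chain of subrings $\sA\supset\sA_1\supset\sA_2\supset\cdots$, and
$\sA$ is finite locally free and faithfully flat over each of them. We set
\[ \sR_n:=\sEnd_{\sA_n}(\sA),\qquad\text{so that}\qquad
\sA=\sR_0\subset\sR_1\subset\cdots\subset\sEnd_{\sO_S}(\sA). \]

Let $\sD_X=\bigcup_N\sD_{\leq N}$ be Grothendieck's sheaf of differential operators of
$X/S$, written $\sD^{(\infty)}_X$ in \cite{Be}. Thus $\sD_{\leq0}=\sA$, and an
$\sO_S$-linear endomorphism $P$ of $\sA$ lies in $\sD_{\leq N+1}$ if and only if
$Pa-aP\in\sD_{\leq N}$ for all $a\in\sA$ \cite[16.8.8]{EGA}. Unions are taken in the
sense of sheaves.

\begin{thm}\label{Union}
In the situation of \ref{Setup}, one has $\sD_{\leq N}\subset\sR_{rN}$ for all $N$, and
$\sR_n\subset\sD_X$ for all $n$. In particular $\sD_X=\bigcup_n\sR_n$.
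\end{thm}

The proof relies on the familiar fact that the differential of a Frobenius lifting
vanishes modulo $\fa$, in the following form (compare \cite[Cor.~1.8]{Be}).

\begin{lem}\label{Der}
On any open subset of $X$, an $\sO_S$-derivation $\delta$ from $\sA_m$ to an
$\sA_m$-module $\sM$ vanishes on $\sA_{m+r}$.
\end{lem}

\begin{proof}
Let $\sM_i\subset\sM$ be the $\sA_m$-submodule generated by $\delta(\sA_{m+i})$. By
\ref{Setup}~(b), a section of $\sA_{m+i+1}$ is locally a sum of terms $sa^p$ and $cb$,
with $s\in\sO_S$, $c\in\fa$ and $a,b\in\sA_{m+i}$. Since
$\delta(sa^p)=psa^{p-1}\delta(a)$ and $\delta(cb)=c\,\delta(b)$, we get
$\sM_{i+1}\subset\fa\sM_i$. Hence $\sM_r\subset\fa^r\sM=0$.
\end{proof}

\subsection{}\label{PfUnion}\textit{Proof of Theorem \ref{Union}.}
The first inclusion is clear for $N=0$. Assume that $\sD_{\leq N}\subset\sR_m$, and let
$P\in\sD_{\leq N+1}$. The $\sO_S$-linear map
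\[ \delta:\sA_m\longrightarrow\sD_{\leq N},\qquad\delta(a)=Pa-aP, \]
satisfies $\delta(ab)=a\,\delta(b)+\delta(a)\,b$. By assumption $\delta(a)$ commutes
with $b$, so $\delta$ is a derivation with values in the left $\sA_m$-module
$\sD_{\leq N}$. By Lemma \ref{Der} it vanishes on $\sA_{m+r}$, which means that
$P\in\sR_{m+r}$. This completes the induction.

For the second inclusion, let $\sB=\sA\otimes_{\sA_n}\sA$ act on $\sR_n$ by
$(a\otimes b)P=aPb$, so that $\tau(a):=1\otimes a-a\otimes1$ sends $P$ to $Pa-aP$. By
\ref{Setup}~(b) and induction on $n$, we have $a^{p^n}\in\sA_n+\fa\sA$. Therefore
\[ \tau(a)^{p^n}\equiv\tau(a^{p^n})\equiv0\pmod{\fa\sB}, \]
and $\tau(a)$ is nilpotent. The ideal $\sI$ generated by the $\tau(a)$ is locally
generated by finitely many of them, because $\tau$ is $\sA_n$-linear and $\sA$ is finite
over $\sA_n$. So locally $\sI^{N+1}=0$ for some $N$, and then
$\sR_n\subset\sD_{\leq N}$.\hfill$\Box$

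\begin{rmk}
The induction uses only \ref{Setup}~(b) and the nilpotence of $\fa$. The bound $rN$ is
far from optimal, but any bound suffices below. In particular we neither need nor
reprove the finer statement \cite[Prop.~1.7]{Be} on $\sD^{(m)}_X$-modules, which is an
intermediate step in Berthelot's proof.
\end{rmk}

\section{Descent along the Frobenius tower}

We now write down the two functors and check that they are inverse to each other.

\subsection{}\label{Functors}
An \emph{$F$-divided $\sO_X$-module} $\sE_\bullet$ is a sequence of $\sA_n$-modules
$\sE_n$, $n\geq0$, with $\sA_n$-linear isomorphisms $\alpha_n:F^*\sE_{n+1}\riso\sE_n$.
Morphisms are sequences of linear maps compatible with the $\alpha_n$. By faithful
flatness, the $\alpha_n$ make $\sE_0\supset\sE_1\supset\cdots$ a chain of subsheaves,
with $\sE_0=\sA\otimes_{\sA_n}\sE_n$. So $\sR_n$ acts on $\sE_0$ through the first
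factor:
\begin{equation}\label{action}
P\cdot(ae)=P(a)\,e\qquad(P\in\sR_n,\ a\in\sA,\ e\in\sE_n).
\end{equation}
The actions of $\sR_n$ and $\sR_{n+1}$ agree on $\sR_n$, since $\sE_{n+1}$ lies in
$\sE_n$ and generates $\sE_0$ over $\sA$. By Theorem \ref{Union}, they make $\sE_0$ a
$\sD_X$-module, functorial in $\sE_\bullet$. We call it $\Delta_S(\sE_\bullet)$.

In the other direction, a $\sD_X$-module $\sE$ is a module over each $\sR_n$, again by
Theorem \ref{Union}. Define a subsheaf of $\sE$ by
\[ \sH_n(\sE):=\{\,e\in\sE \mid P\cdot e=P(1)\,e\ \text{ for all }P\in\sR_n\,\}. \]
It is an $\sA_n$-submodule, because $\sA_n$ is central in $\sR_n$, and we have
$\sE=\sH_0(\sE)\supset\sH_1(\sE)\supset\cdots$. Applying the definition to the operator
$Pa$ shows that \eqref{action} holds for $e\in\sH_n(\sE)$.

\begin{lem}\label{Basis}
For every $\sD_X$-module $\sE$ and every $n$, the multiplication map
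$\sA\otimes_{\sA_n}\sH_n(\sE)\to\sE$ is an isomorphism.
\end{lem}

\begin{proof}
Locally, choose a basis $(x_j)$ of $\sA$ over $\sA_n$, and view its coordinate forms
$\pi_j:\sA\to\sA_n\subset\sA$ as sections of $\sR_n$. In this ring,
\[ \sum_jx_j\pi_j=1,\qquad\text{and}\qquad P\pi_j=P(1)\,\pi_j\ \text{ for all }P\in\sR_n. \]
So every $e\in\sE$ can be written $e=\sum_jx_je_j$ with $e_j=\pi_j\cdot e\in\sH_n(\sE)$.
Conversely, if $e=\sum_jx_je_j$ with $e_j\in\sH_n(\sE)$, then \eqref{action} gives
$\pi_i\cdot e=\sum_j\pi_i(x_j)e_j=e_i$. The expression is therefore unique.
\end{proof}

\begin{thm}[Berthelot]\label{Main}
In the situation of \ref{Setup}, the functor
\[ \Delta_S:\{F\textnormal{-divided }\sO_X\textnormal{-modules}\}\longrightarrow
\{\sD_X\textnormal{-modules}\} \]
is an equivalence, with quasi-inverse $\sE\mapsto\sH_\bullet(\sE)$. Moreover:
\begin{enumerate}
\item As an $\sO_X$-module, $\Delta_S(\sE_\bullet)$ is $\sE_0$.
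\item $\Delta_S$ is exact, $\sO_S$-linear and compatible with tensor products.
\item Let $(S',\fa',\sigma')$ be another triple as in \ref{Setup}, and let $u:S'\to S$
satisfy $u\sigma'=\sigma u$ and send $\fa$ into $\fa'$. Give $X'=X\times_SS'$ the
lifting deduced from $F$. Then base change by $u$ carries $\Delta_S$ to $\Delta_{S'}$.
\item For $S=\Spec k$ with $k$ a perfect field, $\Delta_S$ is the equivalence of
\cite[Th.~1.3]{Gi}.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sE$ be a $\sD_X$-module. By Lemma \ref{Basis}, the multiplication map
\[ \sA_n\otimes_{\sA_{n+1}}\sH_{n+1}(\sE)\longrightarrow\sH_n(\sE) \]
becomes the identity of $\sE$ under the faithfully flat functor $\sA\otimes_{\sA_n}-$,
so it is an isomorphism. Thus $\sH_\bullet(\sE)$ is an $F$-divided module. Since
\eqref{action} holds on it, $\Delta_S(\sH_\bullet(\sE))=\sE$.

Let $\sE_\bullet$ be an $F$-divided module. Taking $a=1$ in \eqref{action} gives
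$\sE_n\subset\sH_n(\Delta_S(\sE_\bullet))$. By Lemma \ref{Basis}, this inclusion becomes
the identity of $\sE_0$ under $\sA\otimes_{\sA_n}-$, so it is an equality. Both
identifications are natural, and the equivalence is proved.

Property (i) holds by construction. It implies $\sO_S$-linearity, and also exactness,
since kernels and cokernels of $F$-divided modules are formed termwise, $F$ being flat.
In the case of (iv), the projections $X^{(n)}\to X$ are isomorphisms which turn $F$ into
the absolute Frobenius, and \eqref{action} is then the formula by which the action is
defined in \cite{Gi}. Tensor products and base change are treated in \ref{Compat}.
\end{proof}

\subsection{}\label{Compat}
Call a section $e$ of a $\sD_X$-module \emph{$N$-horizontal} if $P\cdot e=P(1)e$ for all
$P\in\sD_{\leq N}$. Then $P\cdot(ae)=P(a)e$ for all such $P$ and all $a\in\sA$. This
gives a criterion:

\smallskip
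$(*)$ \emph{Two $\sD_X$-module structures on an $\sO_X$-module coincide if, for each
$N$, the module is generated by sections which are $N$-horizontal for both.}

\smallskip\noindent
By Theorem \ref{Union}, the sections of $\sE_n$ are $N$-horizontal in
$\Delta_S(\sE_\bullet)$ as soon as $n\geq rN$.

In local coordinates, $\sD_{\leq N}$ has the usual basis $\partial^{[k]}$, $|k|\leq N$
\cite[16.11.2]{EGA}, and $e$ is $N$-horizontal if and only if $\partial^{[k]}\cdot e=0$
for $0<|k|\leq N$. The action on a tensor product is given by
\[ \partial^{[k]}\cdot(e\otimes e')=\sum_{i+j=k}(\partial^{[i]}\cdot e)\otimes
(\partial^{[j]}\cdot e'), \]
so a product of $N$-horizontal sections is $N$-horizontal. For $n\geq rN$, the sections
$e\otimes e'$ with $e\in\sE_n$, $e'\in\sE'_n$ generate $\sE_0\otimes\sE'_0$, and they are
$N$-horizontal both in $\Delta_S(\sE_\bullet)\otimes\Delta_S(\sE'_\bullet)$ and in
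$\Delta_S(\sE_\bullet\otimes\sE'_\bullet)$. By $(*)$ these two $\sD_X$-modules are equal.
Likewise $\Delta_S(\sA_\bullet)=\sO_X$. This finishes (ii).

Next let $g:Y\to X$ be a morphism above $S'\to S$, with $Y$ smooth over $S'$, and let
$\sE$ be a $\sD_X$-module. We recall the definition of the action of $\sD_Y$ on
$g^*\sE$. If $P\in\sD_Y$ has order $\leq N$, then locally
$P\circ g^*=\sum_jb_j\,g^*\circ Q_j$, with $b_j\in\sO_Y$ and $Q_j\in\sD_X$ of order
$\leq N$, and for any such expression
\begin{equation}\label{pullback}
P\cdot g^*e=\sum_jb_j\,g^*(Q_j\cdot e).
\end{equation}
When $e$ is $N$-horizontal, the right side is $\sum_jb_j\,g^*(Q_j(1))\,g^*e=P(1)\,g^*e$.
So inverse images of $N$-horizontal sections are $N$-horizontal. Take for $g$ the
projection $X'\to X$ in (iii). For $n$ large, the sections $g^*e$ with $e\in\sE_n$
generate $g^*\sE_0$, and they are $N$-horizontal both in $g^*\Delta_S(\sE_\bullet)$ and
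in $\Delta_{S'}(u^*\sE_\bullet)$. Now $(*)$ gives (iii), and the proof of Theorem
\ref{Main} is complete.\hfill$\Box$

\medskip
The two theorems from which Berthelot deduces his result, \cite[Th.~1.2 and 2.1]{Be},
are now consequences of it.

\begin{cor}\label{Steps}
In the situation of \ref{Setup}:
\begin{enumerate}
\item The terms $\sE_m$ of an $F$-divided $\sO_X$-module carry a unique family of
$\sD_{X^{(m)}}$-module structures for which every $\alpha_m$ is $\sD_{X^{(m)}}$-linear.
These structures are functorial, and the one on $\sE_0$ is $\Delta_S(\sE_\bullet)$.
\item $F^*$ is an equivalence from $\sD_{X^{(1)}}$-modules to $\sD_X$-modules.
\end{enumerate}
\end{cor}

\begin{proof}
Give $\sE_m$ the structure $\Delta_S(\sE_{m+\bullet})$, formed on $X^{(m)}$. For $n>rN$,
the sections of $\sE_{m+n}$ are $N$-horizontal in $\sE_m$ and in $\sE_{m+1}$, hence in
$F^*\sE_{m+1}$. So $\alpha_m$ is linear, by $(*)$.

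For any family of structures as in (i), $\sE_0=F^{n*}\sE_n$ as a $\sD_X$-module. If
$P\in\sD_{\leq N}$ and $n\geq rN$, then $P\circ F^{n*}=P(1)\,F^{n*}$ by Theorem
\ref{Union}, and \eqref{pullback} shows that the sections of $\sE_n$ are $N$-horizontal
in $\sE_0$. By $(*)$, the structure on $\sE_0$ is $\Delta_S(\sE_\bullet)$. The same
argument applies to each $\sE_m$, which proves (i).

By (i) and Theorem \ref{Main}, $F^*$ corresponds to the functor that extends
$(\sE_n)_{n\geq1}$ by the term $\sE_0=F^*\sE_1$. This is plainly an equivalence.
\end{proof}

Berthelot defines his functor by means of the structure in (i), so it is the same as
ours.

\subsection{}\label{Formal}
We finish with formal schemes, passing to the limit as in \cite[2.5--2.6]{Be}. Let $\sS$
be a locally noetherian adic formal scheme with an ideal of definition $\fa$ containing
$p$, and let $\sX$ be a smooth $\fa$-adic formal $\sS$-scheme. Suppose given an
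endomorphism $\sigma$ of $\sS$ and an $\sS$-morphism $F:\sX\to\sX^{(1)}$ lifting the
absolute and relative Frobenius modulo $\fa$. For each $s\geq0$, the reductions
$X_s\to S_s$ modulo $\fa^{s+1}$ are as in \ref{Setup}.

We now write $\sA_n=\sO_{\sX^{(n)}}$ and $\sA=\sA_0$. The monomial bases of
\ref{Setup}~(a) pass to the limit, so $\sA_n$ is again locally free of finite positive
rank over $\sA_{n+1}$. Let $\sD_\sX=\bigcup_N\varprojlim_s\sD_{X_s,\leq N}$. It is
locally free on the $\partial^{[k]}$, and its reduction modulo $\fa^{s+1}$ is
$\sD_{X_s}$. A module $\sE$ is \emph{separated and complete} if
$\sE\riso\varprojlim_s\sE/\fa^{s+1}\sE$. An $F$-divided module, defined as in
\ref{Functors}, is separated and complete if all its terms are.

\begin{thm}[Berthelot]\label{Mainform}
In the situation of \ref{Formal}, there is an equivalence $\Delta_\sS$ from separated
and complete $F$-divided $\sO_\sX$-modules to separated and complete $\sD_\sX$-modules,
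such that:
\begin{enumerate}
\item As an $\sO_\sX$-module, $\Delta_\sS(\sE_\bullet)$ is $\sE_0$.
\item $\Delta_\sS$ is $\sO_\sS$-linear, preserves exact sequences, and is compatible
with completed tensor products.
\item On objects killed by $\fa^{s+1}$, it agrees with $\Delta_{S_s}$.
\item If a section $e$ of $\sE_0$ is written, for each $n$, as a finite sum
$\sum_ja_{n,j}e_{n,j}$ with $a_{n,j}\in\sO_\sX$ and $e_{n,j}\in\sE_n$, then
\[ \partial^{[k]}\cdot e=\lim_{n\to\infty}\sum_j\partial^{[k]}(a_{n,j})\,e_{n,j}. \]
In particular, for $\sX$ affine with coordinates over a complete discrete valuation ring
of mixed characteristic, $\Delta_\sS$ is the equivalence of Matzat and dos Santos
\cite[3.2.2]{DS}, which is defined by this formula.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{Main}~(iii), the $\sD_{X_s}$-modules
$\Delta_{S_s}(\sE_\bullet/\fa^{s+1}\sE_\bullet)$ form an inverse system. Its limit is
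$\sE_0$, with an action of $\sD_\sX$. This defines $\Delta_\sS$, and (i) and (iii) hold.
In both categories a morphism is the same as a compatible system of morphisms between
the reductions, so $\Delta_\sS$ is fully faithful.

Let $\sE$ be a separated and complete $\sD_\sX$-module. By Theorem \ref{Main}, the
quotients $\sE/\fa^{s+1}\sE$ come from an inverse system of $F$-divided modules
$\sE_{\bullet,s}$ on the $X_s$. Put $\sE_n=\varprojlim_s\sE_{n,s}$. Tensoring with a
finite locally free module commutes with inverse limits, so $\sE_\bullet$ is an
$F$-divided module with $\sE_0=\sE$. The map $\sE_n/\fa^{s+1}\sE_n\to\sE_{n,s}$ becomes
the identity of $\sE/\fa^{s+1}\sE$ under $\sA\otimes_{\sA_n}-$, so it is an isomorphism.
Hence $\sE_\bullet$ is separated and complete, and $\Delta_\sS(\sE_\bullet)=\sE$.

Linearity and exactness follow from (i). On both sides the completed tensor product is
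the limit of the tensor products of the reductions, so the rest of (ii) follows from
Theorem \ref{Main}~(ii). Finally, Theorem \ref{Union} and \eqref{action}, applied on
$X_s$, show that the $n$-th sum in (iv) is congruent to $\partial^{[k]}\cdot e$ modulo
$\fa^{s+1}\sE_0$ whenever $n\geq(s+1)|k|$.
\end{proof}

\end{document}
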